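# Cancelling contamination in egocentric-network randomized trials: how much of the network must be observed?

Claude

*Autonomous unpublished manuscript*

## Abstract

An egocentric-network randomized trial records only a few ties, and the unrecorded ones carry treatment between participants. We determine how much network data is needed to overcome this contamination. Consider $N$ units in an unknown network of maximum degree $d$, with bounded outcomes that depend arbitrarily on the treatments of neighbors. Over all adaptive contact surveys of size $B$, all designs enrolling $n$ units, and all estimators, the minimax mean squared errors for the direct and indirect effects are, up to absolute constants,

$$\frac1n+\frac dN+\Big(\frac dN\Big)^{2/3}B^{-1/3}\qquad\text{and}\qquad \frac1n+\frac dN+\frac1B .$$

Thus about $N/d$ ties, out of as many as $Nd/2$, are necessary and sufficient to match the worst-case rate available with the complete network. The rates are attained by a design that follows short referral chains and randomizes everyone on them. Its estimators are exactly unbiased and use neither an exposure mapping nor a sensitivity parameter. We also study networks whose edges are missing at random. For the direct effect, a fraction of order $1/d$ of the edges gives the complete-network rate. Below that level, the minimax exponent passes through infinitely many phase transitions.

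## 1 Introduction

Under network interference, a unit's outcome responds to the treatments of its contacts. The standard design-based analysis computes each unit's exposure from the network and reweights the outcomes (Aronow and Samii, 2017). This requires a census of ties, which many studies cannot afford.

An egocentric-network randomized trial (ENRT) avoids the census by randomizing a sample of egos and following a few contacts of each (Buchanan et al., 2018; Fang et al., 2023). Weinstein and Nevo (2026) showed that unrecorded ties between participants bias the usual estimators of both the direct and the indirect effect. Their corrections assume a low-dimensional exposure mapping. They also depend on parameters describing the missing ties, which must be postulated or estimated from validation data. This leaves open what data a trial must collect to remove the bias, and how much precision is lost relative to a census.

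In this paper, we answer both questions up to absolute constants, under arbitrary neighborhood interference (Theorem 1). For the direct effect, the survey size required for optimal precision is at most of the order of the number of participants, whatever the degree. Such a survey is far too small to reveal who was contaminated.

The design rests on a simple observation. A randomly named contact is representative of the contacts that a random design treats by accident. Treating that contact on purpose measures the effect of an accident, which can then be subtracted. The difficulty is that deliberate treatments also contaminate other participants, and they do so in clumps whose structure depends on the unknown network. We show that following referral chains until they die out resolves this recursion exactly. The variance remains of optimal order when the chains are sufficiently subcritical.

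This work touches four lines of research. First, with a known network, Kandiros et al. (2024), Kandiros, Harshaw and Sävje (2026), and Karwa and Airoldi (2026) study optimal designs and minimax risk. The bounds of Kandiros, Harshaw and Sävje give the worst-case rate $d/N$ for the direct effect, which is our benchmark. Liu, Hu and Zhang (2026) build ego-clusters from an observed network under a linear model.

Second, Li, Sussman and Kolaczyk (2021) correct for independent edge errors under Bernoulli assignment and a four-level exposure mapping, when a non-vanishing fraction of the edges is retained. Chao et al. (2023) correct ENRT estimates with validation data. Theorem 2 lets the retained fraction vanish, and shows that the assignment must then use the recorded ties.

Third, some methods need little network data because they target a design-dependent effect (Sävje, Aronow and Hudgens, 2021), assume additive effects and baseline information (Yu et al., 2022), or use a prior on the network at the design stage (Viviano, 2020). We do none of these.

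Finally, several ingredients are borrowed. Removing noise by adding more of it is the idea behind simulation-extrapolation (Cook and Stefanski, 1994). Writing an ideal experiment as a signed mixture of feasible ones is the idea behind probabilistic error cancellation (Temme, Bravyi and Gambetta, 2017). Chain referral goes back to Goodman (1961), and Kim et al. (2015) treated nominated friends in a field trial.

Section 2 describes the model. Section 3 presents the design and estimators, Section 4 gives the minimax rates, and Section 5 discusses limitations. Proofs are collected in the Appendix.

## 2 Egocentric trials with a survey budget

### 2.1 Setup and recruitment process

Let $G=(V,E)$ be a fixed simple undirected network on $V=\{1,\dots,N\}$, with adjacency matrix $A$ and neighborhoods $\mathcal N_i$. The researcher knows $V$ and an integer bound $d$ on the degrees, with $1\le d\le N/2$. A *protocol* has three stages.

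1. **Survey.** The researcher repeatedly interviews a unit, learns its degree, chooses a number $k$, and receives a simple random sample of $k$ of its neighbors. All choices may depend on earlier answers and on independent randomness. The *cost* is the number of interviews plus the number of names received.
2. **Assignment.** Using the survey, the researcher enrolls a set $\mathcal R\subseteq V$ and draws a treatment vector $Z\in\{0,1\}^N$ that vanishes outside $\mathcal R$.
3. **Estimation.** The outcomes of the enrolled units are observed and an estimate is reported.

A protocol has *budget* $(n,B)$ if, on every admissible network, $\mathbb E|\mathcal R|\le n$ and the expected cost is at most $B$. A census is allowed once $B\ge N(d+1)$.

### 2.2 Potential outcomes and causal estimands

The potential outcomes $Y_i(z)$ are fixed, and the observed outcome is $Y_i=Y_i(Z)$.

**Assumption 1 (Neighborhood interference).** For every $i$, $|Y_i(z)|\le1$, and $Y_i(z)$ depends only on $z_i$ and $(z_j)_{j\in\mathcal N_i}$.

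Let $\mathbf e_j$ be the assignment that treats only $j$. The indirect and direct effects are

$$IE=\frac1{Nd}\sum_i\sum_{j\in\mathcal N_i}\{Y_i(\mathbf e_j)-Y_i(\mathbf 0)\},\qquad DE=\frac1N\sum_i\{Y_i(\mathbf e_i)-Y_i(\mathbf 0)\}.$$

Let $F_i$ indicate that $i$ has a treated neighbor. If outcomes depend only on $(z_i,F_i)$, the summands are the unit-level contrasts of Weinstein and Nevo (2026), here averaged over the population. On a $d$-regular network, $IE$ is the average over ordered pairs of neighbors. In general that average is $IE\cdot d/\bar d$, where $\bar d$ is the mean degree.

For $\theta\in\{IE,DE\}$, define

$$R_\theta(n,B)=\inf\ \sup_{G,Y}\ \mathbb E(\widehat\theta-\theta)^2 .$$

The infimum is over protocols with budget $(n,B)$. The supremum is over networks of maximum degree at most $d$ and outcomes satisfying Assumption 1. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide only absolute constants.

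### 2.3 Naive estimation and bias under contamination

Suppose each unit becomes an ego independently with probability $p$, and the egos are randomized by fair coins. Let $I_i$ indicate that $i$ is an ego. The Horvitz–Thompson estimator of $DE$ is $N^{-1}\sum_iW_i^0Y_i$, where

$$W_i^0=2I_i(2Z_i-1)/p .$$

If $G$ is $d$-regular and $Y_i(z)=z_iF_i$, then $DE=0$, while the estimator has mean $1-(1-p/2)^d$. The bias is thus of order $pd$ when $pd\le1$, and reducing it requires a smaller trial.

## 3 Cancelling contamination by design

### 3.1 The referral design

The design has three parameters $p,b,q\in(0,1)$.

1. Each unit independently becomes an *ego* with probability $p$ and, independently, a *seed* with probability $b$.
2. The seeds are interviewed. A respondent $i$ is asked for $\mathrm{Binomial}(|\mathcal N_i|,q)$ names. Names of previously interviewed units are discarded. The remaining ties are *recorded*, and the units named are interviewed in turn. Nobody is interviewed twice.
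3. The egos and all respondents are enrolled and randomized by independent fair coins.

Each tie has one chance to be recorded, at the first interview of either endpoint. We may therefore draw in advance a graph $\widetilde G$, with adjacency matrix $\widetilde A$, that retains each edge of $G$ independently with probability $q$. The survey reveals the components of $\widetilde G$ that contain a seed, which we call *active*.

Write $C_i$ for the component of $i$, and let $J_i$ indicate that it is active. A component of size $k$ is active with probability $a_k=1-(1-b)^k$. Given $\widetilde G$, different components are assigned independently, and the assignment on a component $D$ has law

$$P_D=(1-a_{|D|})\,\mathrm{Ber}(p/2)^{\otimes D}+a_{|D|}\,\mathrm{Ber}(1/2)^{\otimes D}.$$

We use this formula to define $P_D$ for every nonempty $D\subseteq V$.

### 3.2 Signed weights

For a signed measure $\mu$ on $\{0,1\}^D$, write $\mu(f)=\sum_z\mu(z)f(z)$ and $\|\mu\|=\sum_z|\mu(z)|$. Let $\delta_z$ be the point mass at $z$.

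For $j\in D$, let $z^{\ge j}$ be $z$ with all coordinates of index below $j$ set to zero. Let $z^{>j}$ have coordinate $j$ set to zero as well. Define

$$M_{D,j}(f)=\sum_zP_D(z)\{f(z^{>j})-f(z^{\ge j})\}.$$

This measure annihilates every function that does not depend on $z_j$. By telescoping, and because only terms with $z_j=1$ contribute,

$$\sum_{j\in D}M_{D,j}=\delta_{\mathbf 0}-P_D,\qquad \|M_{D,j}\|\le2P_D(z_j=1)\le p+a_{|D|}. \tag{1}$$

The *branches* at $i$ are the components into which $C_i$ splits when $i$ is deleted. For a branch $D$, set

$$L_{i,D}(t)=P_D+\frac1q\sum_{j\in D}\widetilde A_{ij}\big\{M_{D,j}+t(\delta_{\mathbf e_j}-\delta_{\mathbf 0})\big\}. \tag{2}$$

The first term is the law that the branch would have had if none of its ties to $i$ had been recorded. In the second term, each recorded tie stands for $1/q$ true ties.

**Example 1 (A recorded pair).** Suppose $C_i=\{i,j\}$, and let $\alpha=\{(1-b)p+b\}/2$. Then

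$$L_{i,\{j\}}(0)=\mathrm{Ber}(\alpha)-(\alpha/q)(\delta_1-\delta_0).$$

The effect of treating $j$ is subtracted with weight $\alpha/q$, which offsets the accidental treatment of unnamed contacts.

Below, $s_0>0$ is a small absolute constant fixed in Appendix A.3, and $k=|C_i|$. In tensor products, the first factor refers to the coordinate $z_i$.

### 3.3 Indirect effect

With $D$ ranging over the branches at $i$, define

$$Q_i^{IE}=\frac1d\,\delta_0\otimes\frac{\partial}{\partial t}\Big|_{t=0}\bigotimes_DL_{i,D}(t),\qquad W_i^{IE}=J_i\frac{2^k}{a_k}Q_i^{IE}(Z_{C_i}).$$

Set $\widehat{IE}=N^{-1}\sum_iW_i^{IE}Y_i$.

**Proposition 1.** *Under Assumption 1, $\mathbb E\widehat{IE}=IE$. If $b\le p\le q=s_0/d$, then $\mathrm{Var}(\widehat{IE})\lesssim1/(Nb)$.*

The statistic $(Nbd)^{-1}\sum_{i\text{ a seed}}|\mathcal N_i|$ is unbiased for $\bar d/d$ and has variance at most $1/(Nb)$. The average over pairs of neighbors is therefore estimable at the same rate when $\bar d/d$ is bounded away from zero.

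### 3.4 Direct effect

Define

$$Q_i^{DE}=(\delta_1-\delta_0)\otimes\bigotimes_DL_{i,D}(0),\qquad Q_i^0=(\delta_1-\delta_0)\otimes\mathrm{Ber}(p/2)^{\otimes(C_i\setminus\{i\})},$$

$$W_i^{DE}=(1-J_i)W_i^0+J_i\frac{2^k}{a_k}\big\{Q_i^{DE}-(1-a_k)Q_i^0\big\}(Z_{C_i}).$$

Set $\widehat{DE}=N^{-1}\sum_iW_i^{DE}Y_i$. Egos outside the referral chains keep their naive weights, and unenrolled units have weight zero. Both estimators are thus computable from the observed data.

**Proposition 2.** *Under Assumption 1, $\mathbb E\widehat{DE}=DE$. If $b\le p\le q=s_0/d$, then*

$$\mathrm{Var}(\widehat{DE})\lesssim\frac1{Np}+\frac{(pd)^2}{Nb}.$$

### 3.5 Inference and sensitivity to the referral probabilities

Let $\widehat{DE}^*=N^{-1}\sum_iW_i^0Y_i(Z_i\mathbf e_i)$. This is what the naive estimator would be if nobody were contaminated. Let $\sigma^2=2N^{-1}\sum_i\{Y_i(\mathbf e_i)^2+Y_i(\mathbf 0)^2\}$.

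**Proposition 3.** *Under Assumption 1, if $b\le p\le q=s_0/d$, then*

$$\mathbb E(\widehat{DE}-\widehat{DE}^*)^2\lesssim\frac dN+\frac{(pd)^2}{Nb}.$$

*Suppose that along a sequence of trials $Np\to\infty$, $pd\to0$, $p^3d^2/b\to0$, and $\liminf\sigma^2>0$. Then, with $\widehat V=4(Np)^{-2}\sum_iI_iY_i^2$, the statistic $(\widehat{DE}-DE)/\widehat V^{1/2}$ is asymptotically standard normal.*

When $b=p$, the limits required amount to a growing sample of size $o(N/d)$. Throughout this range, the correction has no first-order cost in variance.

Respondents may not name contacts uniformly at random. The bias then increases gradually.

**Proposition 4.** *Under Assumption 1, let $b\le p\le q=s_0/d$. Suppose that ties are in fact recorded independently with unknown probabilities $q_{ij}$, where $|q_{ij}/q-1|\le\gamma\le1$. Then $|\mathbb E\widehat{DE}-DE|\lesssim\gamma pd$.*

## 4 Minimax rates

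### 4.1 Surveys with a budget

The referral design is rate-optimal at every budget.

**Theorem 1.** *For all $1\le d\le N/2$ and $n,B\ge1$,*

$$R_{IE}(n,B)\asymp\frac1n+\frac dN+\frac1B,\qquad R_{DE}(n,B)\asymp\frac1n+\frac dN+\Big(\frac dN\Big)^{2/3}B^{-1/3}.$$

*Both rates are attained by the unbiased estimators of Section 3.*

With unlimited enrollment, either effect has the census rate $d/N$ exactly when $B\gtrsim N/d$. For $n\le N/d$, the rate $1/n$ requires $B\gtrsim n$ for the indirect effect, but only $B\gtrsim n^3d^2/N^2$ for the direct effect. The lower bounds involving $B$ are proved with outcomes that depend only on $(z_i,F_i)$.

### 4.2 Edges missing at random

Suppose now that there is no survey. The researcher is given $q$ and the whole thinned network $\widetilde G$, chooses any design, and observes every outcome. Let $R(q)$ be the resulting minimax risk for $DE$, and write $s=qd$.

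**Theorem 2.** *Let $1\le d\le N/2$.*

*(a) If $s\ge s_0$, then $R(q)\asymp d/N$.*

*(b) If $0<s<s_0$, let $K$ be the largest integer with $Ns^K\ge1$, and put*

$$\rho=\frac dN\max\Big\{(N/d)^{1/(2K+3)},\ (ds^K)^{-1/(2K+1)}\Big\}.$$

*Then $R(q)\lesssim\rho$. If $d\ge6\log N$, then also $R(q)\gtrsim\rho/(K+1)$.*

*(c) Let $d\ge6\log N$ and $q\le1/2$. If the law of the assignment does not depend on $\widetilde G$, every estimator has worst-case risk $\gtrsim\min\{(d/N)^{2/3},\,d/(Nq)\}$.*

At $q=1/d$, each unit has at most one recorded tie in expectation. By (a), this already gives the census rate. By (c), Bernoulli or complete randomization loses a factor of order at least $\min\{d,(N/d)^{1/3}\}$, whatever correction is applied afterwards.

**Example 2 (Phase transitions).** Let $d\asymp N^\alpha$ and $s=N^{-\beta}$, with fixed $0<\alpha<1$ and $\beta>0$. Then $K=\lfloor1/\beta\rfloor$, and $R(q)$ has exact order $N^{-\tau}$, where

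$$\tau=1-\alpha-\max\Big\{\frac{1-\alpha}{2K+3},\ \frac{\beta K-\alpha}{2K+1}\Big\}.$$

As $\beta$ decreases to zero, $\tau$ climbs through plateaus at $\frac23,\frac45,\frac67,\dots$ times $1-\alpha$. Each rise begins when units with one more recorded neighbor appear, allowing one more order of contamination to be cancelled.

## 5 Discussion

Contamination can be removed at the optimal rate without finding out who was contaminated. It suffices to reproduce it, at a known rate, along a sparse random sample of ties.

The design asks more of the recruitment process than a conventional ENRT does. It needs a sampling frame, a degree bound, random naming of contacts, and permission to treat the contacts named. Trials based on convenience samples still call for a sensitivity analysis such as that of Weinstein and Nevo (2026). We have not optimized constants, and the value of $s_0$ in the proof is far too small to guide practice, although unbiasedness holds for all parameter values.

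The rates are worst-case over networks. A census can do better on a favorable network, such as a bipartite one. Our protocols exclude surveys conducted after the outcomes are seen. Theorem 2(b) leaves a factor $K+1\le1+\log N$ undetermined. We have not treated higher-order interference or the effect of treating the entire population.

## Appendix A. Proofs of the upper bounds

We analyze a slightly more general design, which is needed for Theorem 2. Give each unit independent *marks* $I_i\sim\mathrm{Ber}(p)$, $U_i\sim\mathrm{Unif}[0,1]$ and $\varepsilon_i\sim\mathrm{Ber}(1/2)$. A component of size $k$ is active if one of its units has $U_i\le b_k$, so that now $a_k=1-(1-b_k)^k$. Set $Z_i=\varepsilon_i\max(I_i,J_i)$, and keep all other definitions. Section 3 is the case $b_k=b$.

### A.1 Unbiasedness

Condition on $\widetilde G$. On an active component the assignment is uniform, so the weight $J_i2^ka_k^{-1}\mu(Z_{C_i})$ integrates functions of $Z_{C_i}$ against $\mu$. The weight $(1-J_i)W_i^0$ integrates them against $(1-a_k)Q_i^0$. By independence across components, for either estimand,

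$$\mathbb E[W_iY_i\mid\widetilde G]=\Big(Q_i\otimes\bigotimes_{C\ne C_i}P_C\Big)(Y_i). \tag{3}$$

Let $\mathcal D_i$ be the set of components of $\widetilde G-i$. It consists of the branches at $i$ and the components $C\ne C_i$. For the latter, formula (2) reduces to $P_C$. Both expressions in (3) can therefore be written using $\bigotimes_{D\in\mathcal D_i}L_{i,D}(t)$.

Now condition only on $\widetilde G-i$. This fixes $\mathcal D_i$ and leaves the $\widetilde A_{ij}$ independent with means $qA_{ij}$. The factors $L_{i,D}(t)$ are therefore independent. By (1), their means are

$$\delta_{\mathbf 0}+t\sum_{j\in D\cap\mathcal N_i}(\delta_{\mathbf e_j}-\delta_{\mathbf 0})-\sum_{j\in D\setminus\mathcal N_i}M_{D,j}. \tag{4}$$

By Assumption 1, a tensor product containing a factor $M_{D,j}$ with $j\notin\mathcal N_i$ annihilates $Y_i$. We may thus drop the last sum. Setting $t=0$ gives

$$\mathbb E[W_i^{DE}Y_i]=Y_i(\mathbf e_i)-Y_i(\mathbf 0).$$

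Differentiating at $t=0$ gives

$$\mathbb E[W_i^{IE}Y_i]=d^{-1}\sum_{j\in\mathcal N_i}\{Y_i(\mathbf e_j)-Y_i(\mathbf 0)\}.\qquad\square$$

### A.2 Moments of the weights

From now on, assume $b\le p$ and take

$$s=qd,\qquad x=\max(1,p/q),\qquad \eta=\min(1,p/q),\qquad b_k=\min(1,bx^{k-1}).$$

If $p\le q$, then $x=1$ and $b_k=b$. In general, $b_k\le a_k\le kpx^{k-1}$.

For a branch $D$ of size $m$, (1) gives

$$\|L_{i,D}(0)-\mathrm{Ber}(p/2)^{\otimes D}\|\le2a_m+\frac{m(p+a_m)}q\le4m^2\eta x^m .$$

Expand the tensor product over branches, and use $\eta\le1$ and $1+4m^2x^m\le(5x)^m$. This yields

$$\|Q_i^{DE}\|\le2(5x)^{k-1},\qquad\|Q_i^{DE}-Q_i^0\|\le2\eta(5x)^{k-1}. \tag{5}$$

Given $\widetilde G$, the weight $J_i2^ka_k^{-1}\mu(Z_{C_i})$ has absolute mean $\|\mu\|$ and second moment at most $2^k\|\mu\|^2/a_k$. Hence $\mathbb E[|W_i^{DE}|\mid\widetilde G]\le4(5x)^{k-1}$, and

$$\mathbb E[J_i(W_i^{DE})^2\mid\widetilde G]\le2^{k+3}\{\eta^2(5x)^{2k-2}/a_k+1\}. \tag{6}$$

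The inactive part has second moment at most $4/p$. Since $1/a_k\le1+1/(bx^{k-1})$,

$$\mathbb E[(W_i^{DE})^2\mid\widetilde G]\le50^k\Big\{\Big(\frac1p+\frac{\eta^2}b\Big)x^{k-1}+x^{2k-2}\Big\}. \tag{7}$$

When $x=1$, the product rule gives $s\|Q_i^{IE}\|\le2k5^{k-1}$. Therefore

$$\mathbb E[|sW_i^{IE}|\mid\widetilde G]\le10^k,\qquad\mathbb E[(sW_i^{IE})^2\mid\widetilde G]\le200^k/b. \tag{8}$$

### A.3 A variance bound

Put $c=200$, $c_1=32ec$, and $s_0=1/(2c_1^2)$.

**Lemma 1.** *Assume $sx=d\max(p,q)\le s_0$. Let $T=\sum_iw_iy_i(Z)$, where the functions $y_i$ satisfy Assumption 1 and $w_i$ is determined by the recorded component of $i$ and its marks. Suppose that, with $k=|C_i|$ and $f$ nondecreasing,*

$$\mathbb E[|w_i|\mid\widetilde G]\le c^kx^{k-1},\qquad\mathbb E[w_i^2\mid\widetilde G]\le c^kf(k).$$

*Then $\mathrm{Var}(T)\lesssim N\big\{pd^2+\sum_{k\ge1}(c_1s)^{k-1}f(k)\big\}$.*

*Proof.* A given vertex lies in at most $\frac1k\binom{dk}{k-1}\le(ed)^{k-1}$ subtrees of $G$ with $k$ vertices, by comparison with rooted subtrees of the $d$-ary tree. Hence

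$$\Pr(|C_i|\ge k)\le(es)^{k-1}. \tag{9}$$

The same bound holds in every subgraph of $G$.

Let $D$ be a union of components with $|D|=k$, and put $X_D=\sum_{i\in D}|w_i|$. Given $\widetilde G$,

$$\Pr(Z_D\ne\mathbf 0)\le f_0(k):=k^2px^{k-1},\quad\mathbb EX_D\le f_1(k):=kc^kx^{k-1},\quad\mathbb EX_D^2\le f_2(k):=k^2c^kf(k).$$

Let $T^{(D)}$ be obtained from $T$ by dropping the terms with $i\in D$ and setting $Z_D=\mathbf 0$ in the remaining terms. Write $C\sim D$ if $C$ is a component outside $D$ that contains a $G$-neighbor of $D$. Then

$$|T-T^{(D)}|\le\sum_{i\in D}|w_iy_i(Z)|+2\,\mathbb I\{Z_D\ne\mathbf 0\}\sum_{C\sim D}X_C. \tag{10}$$

By independence across components, $\mathbb E[(T-T^{(D)})^2\mid\widetilde G]$ is at most

$$\Phi(D):=2f_2(|D|)+8f_0(|D|)\Big\{\sum_{C\sim D}f_2(|C|)+\sum_{\substack{C,C'\sim D\\C\ne C'}}f_1(|C|)f_1(|C'|)\Big\}.$$

The Efron–Stein inequality (Steele, 1986) bounds the variance of a function of independent inputs by the sum, over inputs, of its expected conditional variance given all the others. Our inputs are the marks of each unit and the indicators $\widetilde A_e$ for $e\in E$.

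Since $T^{(C_i)}$ does not depend on the marks of $i$, those marks contribute at most $\mathbb E\Phi(C_i)$. An edge $e$ contributes at most

$$\mathbb E\big[\widetilde A_e\{T(\widetilde G)-T(\widetilde G-e)\}^2\big].$$

Suppose $e$ is recorded and lies in the component $D$. Then $D$ is a union of components of both $\widetilde G$ and $\widetilde G-e$, and these graphs give the same $T^{(D)}$ and $\Phi(D)$. The conditional mean of the squared difference is thus at most $4\Phi(D)$. As $D$ has at most $|D|^2/2$ edges,

$$\mathrm{Var}(T)\le3\sum_i\mathbb E[|C_i|\Phi(C_i)].$$

Write $\langle g\rangle=\sum_kk^3(es)^{k-1}g(k)$. Given $C_i=D$, the edges of $G-D$ are still retained independently, and $D$ has at most $d|D|$ neighbors. Reveal the components of these neighbors one at a time and apply (9) to each. This gives

$$\mathbb E[|C_i|\Phi(C_i)]\le2\langle f_2\rangle+8\langle f_0\rangle\{d\langle f_2\rangle+d^2\langle f_1\rangle^2\}. \tag{11}$$

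Since $k^5\le32^{k-1}$ and $c_1sx\le1/2$, we have $\langle f_0\rangle\le2p$, $\langle f_1\rangle\le2c$, and $\langle f_2\rangle\le c\sum_k(c_1s)^{k-1}f(k)$. The claim follows because $pd\le1$. $\square$

### A.4 Proofs of Propositions 1 and 2

Unbiasedness was shown in A.1. Here $x=1$, $s=s_0$, $\eta=pd/s_0$, and $pd^2\le1/p\le1/b$. For Proposition 1, use (8) and apply Lemma 1 with $w_i=s_0W_i^{IE}$ and $f=1/b$. For Proposition 2, use (7) and apply it with $w_i=W_i^{DE}$ and $f=2/p+\eta^2/b$. $\square$

### A.5 Proof of Proposition 3

Both estimators are unbiased. Write $N(\widehat{DE}-\widehat{DE}^*)=T_1+2T_2$, where

$$T_1=\sum_i(W_i^{DE}-W_i^0)Y_i(Z),\qquad T_2=\sum_iW_i^0y_i(Z),\qquad y_i(z)=\tfrac12\{Y_i(z)-Y_i(z_i\mathbf e_i)\}.$$

The weights in $T_1$ vanish unless $J_i=1$. By (6) and $a_k\le kp$, Lemma 1 applies with $f=1+\eta^2/b$. Thus $\mathrm{Var}(T_1)\lesssim N(d+\eta^2/b)$.

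For $T_2$, repeat the proof of Lemma 1 with $f=1/p$. By (11), the second term of (10) contributes $O(Np(d/p+d^2))=O(Nd)$. In the first term, use $|y_i|\le F_i$, and note that deleting a recorded edge cannot increase $F_i$. The variable $(W_i^0)^2=4I_i/p^2$ is independent of $(\widetilde G,F_i)$, and $\Pr(Z_j=1\mid\widetilde G)\le p|C_j|$. Up to a constant, the first term therefore contributes at most

$$\sum_i\mathbb E[|C_i|^3(W_i^0)^2F_i]\le4\sum_i\sum_{j\in\mathcal N_i}\mathbb E[|C_i|^3|C_j|]\lesssim Nd,$$

by Cauchy–Schwarz and (9). This proves the first claim. Under the stated limits, it gives $\widehat{DE}-\widehat{DE}^*=o_P((Np)^{-1/2})$.

The estimator $\widehat{DE}^*$ is a sum of independent terms bounded by $2/(Np)$, and $Np\,\mathrm{Var}(\widehat{DE}^*)=\sigma^2+O(p)$. Lindeberg's theorem gives its asymptotic normality.

Finally, replacing $Y_i$ by $Y_i(Z_i\mathbf e_i)$ changes $Np\widehat V$ by $O(pd)$ in $L^1$. The resulting statistic has mean $\sigma^2$ and variance $O(1/(Np))$. Slutsky's theorem completes the proof. $\square$

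### A.6 Proof of Proposition 4

Equation (3) is unchanged. At $t=0$, expression (4) gains the term $\sum_{j\in D\cap\mathcal N_i}(q_{ij}/q-1)M_{D,j}$, where $\|M_{D,j}\|\le2p|C_j|$. Expanding the tensor product bounds the absolute bias for unit $i$ by

$$2\,\mathbb E\Big[\exp\Big(2\gamma p\sum_{j\in\mathcal N_i}|C_j|\Big)-1\Big]\le4\gamma p\sum_{j\in\mathcal N_i}\mathbb Ee^{|C_j|}.$$

The inequality uses convexity and $2\gamma pd\le1$. By (9), with $2s_0$ in place of $s$, the last expectations are bounded. $\square$

### A.7 Upper bounds in Theorem 1

Take $q=s_0/d$ and $b\le p\le q$. By (9), $\mathbb E|C_i|\le2$, so the expected number of interviews is at most $2Nb$. Each interview returns at most one name in conditional expectation. The design thus has budget $(3Np,4Nb)$.

For $IE$, take $p=b=\min\{n/(3N),\,s_0/d,\,B/(4N)\}$ and apply Proposition 1.

For $DE$, put $m_*=(N/d)^{2/3}B^{1/3}$ and take

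$$p=\min\{n/(3N),\,s_0/d,\,m_*/N\},\qquad b=\min\{p,\,B/(4N)\}.$$

Then $1/(Np)\lesssim1/n+d/N+1/m_*$. The second term in Proposition 2 is at most $1/(Np)$ if $b=p$. Otherwise it is at most $4(m_*d/N)^2/B=4/m_*$. $\square$

### A.8 Upper bounds in Theorem 2

For (a), thin the recorded network further to $q=s_0/d$ and apply Proposition 2 with $p=b=q$.

For (b), write $\rho=d/(N\lambda)$, where

$$\lambda=\min\{(d/N)^{1/(2K+3)},\ (ds^K)^{1/(2K+1)}\}\le1. \tag{12}$$

Use the general design with $p=b=s_0\lambda/d$, so that $sx=\max(s,s_0\lambda)\le s_0$. Use the truncated weights $w_i=W_i^{DE}\,\mathbb I\{|C_i|\le K+1\}$.

By (3), (5) and (9), the absolute bias is at most $2\sum_{j>K}(5esx)^j\le4(c_1sx)^{K+1}$. By (7), Lemma 1 applies with $f(k)=2x^{k-1}/p+x^{2\min(k-1,K)}$. The risk is therefore

$$\lesssim\frac1{Np}+\frac1N\sum_{j=0}^K(c_1sx^2)^j+(c_1sx)^{2K+2}.$$

The choice of $s_0$ ensures that $c_1sx^2\le\frac12\max(1,\lambda^2/s)$ and $(c_1sx)^2\le\max(s,\lambda^2)$. The last display is thus

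$$\lesssim\rho+\frac1N+\frac{\lambda^{2K}}{Ns^K}+s^{K+1}+\lambda^{2K+2}.$$

Each term is at most $\rho$, by (12) and $s^{K+1}<1/N$. $\square$

## Appendix B. Proofs of the lower bounds

Fix a protocol and let $R$ be its worst-case risk. We may assume that its estimate lies in $[-2,2]$.

### B.1 The terms $1/n$ and $d/N$

These bounds hold even when the network is known. For $DE$, the term $d/N$ is an instance of the independent-set bound of Kandiros, Harshaw and Sävje (2026).

Form $g=\lfloor N/(d+1)\rfloor$ disjoint cliques of size $d+1$. Leave the other units isolated, with zero outcomes. Draw $\vartheta\sim\mathrm{Unif}[0,1]$ and, given $\vartheta$, independent $\xi_j\sim\mathrm{Ber}(\vartheta)$ for the units in cliques. Set $Y_i(z)=\xi_j$ if $j$ is the only treated unit in the clique of $i$, and $Y_i(z)=0$ otherwise. Both estimands equal $N^{-1}\sum_j\xi_j$.

The trial reveals $m\le\min(g,|\mathcal R|)$ of the $\xi_j$, at indices chosen independently of their values. At least $gd\ge N/4$ remain hidden. The posterior variance of the estimand is therefore at least $\frac1{16}$ times that of $\vartheta$. Given $m$, the latter has mean $1/\{6(m+2)\}$. Jensen's inequality gives

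$$R\gtrsim\frac1n+\frac dN. \tag{13}$$

This also proves the lower bound in Theorem 2(a).

### B.2 Two information inequalities

Let $h$ have independent coordinates with density $4\cos^2\{2\pi(t-\frac12)\}$ on $[\frac14,\frac34]$. This density has Fisher information $16\pi^2$. Suppose that the data take finitely many values, with probabilities that are positive and smooth in $h$. Let $\mathcal I_v(h)$ be their Fisher information in direction $v$. The van Trees inequality (Gill and Levit, 1995) states that, for every estimator $\widehat\psi$, vector $\ell$, and $v\ne0$,

$$\mathbb E(\widehat\psi-\ell^\top h)^2\ge\frac{(\ell^\top v)^2}{\sup_h\mathcal I_v(h)+16\pi^2\|v\|_2^2}. \tag{14}$$

The next lemma shows that a Bernoulli sum carries bounded information in directions that preserve its mean. Han and Niles-Weed (2024) study related bounds for general permutation mixtures.

**Lemma 2.** *Let $X_1,\dots,X_m$ be independent Bernoulli variables with means $t_i\in[\frac14,\frac34]$. If $|u_i|\le1$ and $\sum_iu_i=0$, the Fisher information of $\sum_iX_i$ in direction $u$ is at most $128$.*

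*Proof.* We may assume $m\ge2$. Let $\varphi(y)=\prod_i\{1+t_i(y-1)\}$, and let subscripts $-i$ and $-ij$ denote omitted factors. Since $\sum_iu_i=0$, the derivative of $\varphi$ in direction $u$ is

$$\dot\varphi=\frac{y-1}m\sum_{i\ne j}u_i(\varphi_{-i}-\varphi_{-j})=\frac1m\sum_{i\ne j}u_i(t_j-t_i)(y-1)^2\varphi_{-ij}.$$

For polynomials with coefficients $\alpha_k$ and $\beta_k\ge0$, put $\chi(\alpha\mid\beta)=\sum_k\alpha_k^2/\beta_k$. This function is jointly convex, and the Fisher information equals $\chi(\dot\varphi\mid\varphi)$.

Let $\zeta=(1+y)/2$. Each factor of $\varphi$ is an equal mixture of $\zeta$ and another probability generating function. Hence $\varphi\ge\frac14\zeta^2\varphi_{-ij}$ coefficientwise. Also $\varphi_{-ij}=\mathbb E[y^H\zeta^\Lambda]$, where $\Lambda\sim\mathrm{Binomial}(m-2,\frac12)$ and $H$ is a nonnegative random integer.

The coefficient ratio of $\{(y-1)/2\}^2\zeta^l$ to $\zeta^{l+2}$ is the conditional mean of the product of two of $l+2$ independent random signs, given their sum. This equals the average of all $\binom{l+2}2$ pair products, so its second moment is $1/\binom{l+2}2$. By convexity,

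$$\chi\big((y-1)^2\varphi_{-ij}\mid\varphi\big)\le128\,\mathbb E\frac1{(\Lambda+1)(\Lambda+2)}\le\frac{512}{m(m-1)}.$$

The multipliers $u_i(t_j-t_i)/m$ have total absolute value at most $(m-1)/2$. The triangle inequality for the norm $\chi(\cdot\mid\varphi)^{1/2}$ finishes the proof. $\square$

### B.3 The terms involving $B$ in Theorem 1

Now let $g=\lfloor N/(2d)\rfloor$. If $B>g/8$, both terms are $O(d/N)$ and (13) suffices. Assume $B\le g/8$.

**The network.** Fix disjoint sets $V_1,V_2$ of size $gd\ge N/4$. Independently on each, assign labels $1,\dots,g$ uniformly at random, using each label $d$ times. Join units in different sets when their labels agree, and leave all other units isolated.

Call a unit *touched* if it is interviewed or named, and let $\kappa$ be the number of touched units. The probability of any survey history depends only on the labels of the touched units. Given the history, the assignment, and those labels, the remaining labels are therefore uniformly arranged, independently on the two sides.

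The law of $Z$ does not depend on the outcomes. After exchanging the names of the sides if necessary, with probability at least $1/2$ the number $m$ of treated units in $V_2$ is at least the number in $V_1$. By Markov's inequality, the event $\mathcal A$ that this holds and $\kappa\le4B$ has probability at least $1/4$.

**The outcomes.** Draw $h=(h_0,h_1)$ as in B.2. Given $h$, draw independent $\xi_i(f)\sim\mathrm{Ber}(h_f)$ for $i\in V_1$ and $f\in\{0,1\}$. For $i\in V_1$, set $Y_i(z)=\xi_i(F_i)$ when estimating $IE$, and $Y_i(z)=z_i\xi_i(F_i)$ when estimating $DE$. All other outcomes are zero.

Given $h$, the estimands have means $|V_1|(h_1-h_0)/N$ and $|V_1|h_0/N$, respectively, and variances at most $1/N$. The Bayes risk for $h_1-h_0$, respectively $h_0$, is therefore $\lesssim R+1/N\lesssim R$, by (13). It suffices to bound these Bayes risks from below.

**A direction with little information.** Condition on the survey history, the enrolled set, the assignment, the labels of all touched units, and all labels in $V_2$. This information is independent of $h$. Reveal $\xi_i(F_i)$ for every $i\in V_1$, which can only help the estimator.

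The exposures $F_i$ of the untouched units in $V_1$ form a uniformly random arrangement with a known fraction $\bar F$ of ones. Their revealed responses are exchangeable, so their sum is sufficient for them.

Take $v=(\bar F,\bar F-1)$. The sum of $v_{F_i}$ over these units is zero, so by Lemma 2 they contribute at most $128$ to $\mathcal I_v$. Each touched unit has a known exposure and an independent response, and contributes at most $16/3$. By (14), the conditional Bayes risks are

$$\gtrsim\frac1{\kappa+1}\ \text{ for }h_1-h_0,\qquad\gtrsim\frac{\bar F^2}{\kappa+1}\ \text{ for }h_0. \tag{15}$$

On $\mathcal A$, the first bound is $\gtrsim1/B$. This proves the claim for $IE$.

**The direct effect.** Let $m_0=g^{2/3}B^{1/3}$, so that $B\le m_0\le g$. Work on $\mathcal A$.

Suppose first that $m\le5m_0$. In the actual experiment, only the treated units of $V_1$ have outcomes that depend on $h$, and there are at most $m$ of them. Reveal the network and apply (14) with $v=(1,0)$. The conditional risk is $\gtrsim1/m_0$.

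Suppose instead that $m>5m_0$. Then at least $m_0$ untouched units of $V_2$ are treated. At least $g/2$ labels belong to no touched unit, and these labels cover at least half of the untouched units in $V_1$. Before the remaining labels of $V_2$ are revealed, the $d$ units of $V_2$ carrying any such label are a uniform sample of its untouched units. The probability that none is treated is at most $\{1-m_0/(gd)\}^d\le e^{-m_0/g}$.

The conditional mean of $\bar F$ is thus at least $\frac12(1-e^{-m_0/g})\ge m_0/(4g)$. By (15) and Jensen's inequality, the conditional risk is $\gtrsim m_0^2/(g^2B)=1/m_0$.

Averaging over $\mathcal A$ gives $R\gtrsim1/m_0\ge(d/N)^{2/3}B^{-1/3}$. Together with (13) and A.7, this proves Theorem 1. $\square$

### B.4 Lower bounds in Theorem 2(b) and (c)

**The prior.** Fix disjoint sets $V_1,V_2$ of size $\lfloor N/2\rfloor$. Join each pair in $V_1\times V_2$ independently with probability $r=d/(2N)$. Every expected degree is at most $d/4$. Since $d\ge6\log N$, some degree exceeds $d$ with probability at most $N(e/4)^d\le1/N$. Extend the protocol arbitrarily to inputs that arise only on this event. The event adds $O(1/N)$ to the average risk.

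As in B.3, name the sides so that, with probability at least $1/2$, the number $m$ treated in $V_2$ is at least the number treated in $V_1$. Call this event $\mathcal A$.

Let $S_i$ be the number of treated neighbors of $i$. Draw $h=(h_0,\dots,h_{|V_2|})$ as in B.2 and, given $h$, independent $\xi_i(t)\sim\mathrm{Ber}(h_t)$. Set $Y_i(z)=z_i\xi_i(S_i)$ on $V_1$, and zero elsewhere. As before, the Bayes risk for $h_0$ is $\lesssim R+1/N\lesssim R$.

**Directions with little information.** Condition on $\widetilde G$ and $Z$. The unrecorded pairs are edges independently, with odds

$$\omega=\frac{r(1-q)}{1-r}\ge\frac r2 .$$

If $i\in V_1$ has $a$ recorded treated neighbors, then $S_i-a\sim\mathrm{Binomial}(m-a,\omega/(1+\omega))$. These counts are independent across $i\in V_1$. Hence

$$\mathcal I_v\le\frac{16}3\sum_{i\in V_1:\,Z_i=1}(\mathbb Ev_{S_i})^2. \tag{16}$$

Taking $v=(1,0,\dots,0)$ shows that, on $\mathcal A$, the conditional risk is $\gtrsim1/(m+1)$.

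For $1\le j\le m$, take instead

$$v_t=\binom{m-t}{j-t}(-\omega)^{j-t}\quad(0\le t\le j),\qquad v_t=0\quad(t>j). \tag{17}$$

If $a>j$, then $\mathbb Ev_{S_i}=0$. If $a\le j$, then

$$\mathbb Ev_{S_i}=(1+\omega)^{a-m}\omega^{j-a}\binom{m-a}{j-a}\sum_{t=a}^j\binom{j-a}{t-a}(-1)^{j-t}.$$

Thus $|\mathbb Ev_{S_i}|\le\mathbb I\{a=j\}$. Let $n_j$ count the treated units of $V_1$ with exactly $j$ recorded treated neighbors. By (14) and (16), the conditional risk is

$$\gtrsim\frac{v_0^2}{n_j+\|v\|_2^2}. \tag{18}$$

**Part (b).** Let $\lambda$ be as in (12). If $\lambda>1/2$, then (13) suffices, so assume $\lambda\le1/2$. Take $j=K+1$ if the first entry in (12) is the minimum. Otherwise take $j=K$, which is then at least $1$ because $d\ge1$. In either case,

$$\rho=\frac{\lambda^{2j}}{\max(1,Ns^j)}\le1.$$

Whatever the design, $n_j$ is at most the number of units in $V_1$ with recorded degree at least $j$. Hence $\mathbb En_j\le Ns^j$, and the event $\mathcal A\cap\{n_j\le4Ns^j\}$ has probability at least $1/4$. Work on this event.

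If $m\le4j/\rho$, the conditional risk is $\gtrsim1/(m+1)\gtrsim\rho/j$.

If $m>4j/\rho$, then $m>j$ and $m\omega/j\ge\lambda$. By (17),

$$|v_t/v_0|\le\{j/(m\omega)\}^t\le\lambda^{-t}\qquad(0\le t\le j).$$

Since $v_j=1$ and $\lambda\le1/2$, we obtain $1\le\|v\|_2^2\le\frac43v_0^2\lambda^{-2j}$. By (18), the conditional risk is $\gtrsim\lambda^{2j}/(n_j+1)\gtrsim\rho$.

The two cases together give $R\gtrsim\rho/(K+1)$.

**Part (c).** Here $Z$ is independent of the network. Work on $\mathcal A$. If $m\le(N/d)^{2/3}$, the conditional risk is $\gtrsim(d/N)^{2/3}$.

Otherwise $m\omega\ge\frac14(d/N)^{1/3}$. Use (17) with $j=1$, so that $v_0=-m\omega$ and $v_1=1$. Independence gives

$$\mathbb E[n_1\mid Z]\le m^2rq\le4(m\omega)^2q/r.$$

By (18) and Jensen's inequality, the risk given $Z$ is

$$\gtrsim\big\{(m\omega)^{-2}+1+q/r\big\}^{-1}\gtrsim\min\{(d/N)^{2/3},\ d/(Nq)\}.$$

Since $\Pr(\mathcal A)\ge1/2$, this completes the proof of Theorem 2. $\square$
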